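\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}

\title[Chern numbers and isotropic divisors]
{On Chern numbers and the existence of isotropic divisors on irreducible symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an irreducible symplectic manifold. We bound the Hodge numbers $h^{k,1}(X)$, for odd $k$, in terms of the Riemann--Roch polynomial of $X$. This gives a lower bound for $b_2(X)$ by Chern numbers, which is attained by $K3^{[3]}$ and by O'Grady's sixfold. If $X$ has the Chern numbers of $K3^{[n]}$ with $3\le n\le 5$, or of one of O'Grady's two manifolds, we deduce that a deformation of $X$ carries an isotropic divisor and a Lagrangian fibration. We assume nothing about $b_2(X)$.
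\end{abstract}

\maketitle

\section{Introduction}

We first fix the objects of this note.

\begin{defn}[\cite{Bea}]
An irreducible symplectic manifold is a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Omega_X^2)$ is spanned by a symplectic form $\sigma$. We write $\dim X=2n$ and denote the Beauville--Bogomolov form by $q$. A non-trivial line bundle $L$ is isotropic if $q(L)=0$. A Lagrangian fibration is a surjective morphism from $X$ to a normal variety whose general fibre is connected and Lagrangian.
\end{defn}

Matsushita \cite{Mat} studied when an isotropic line bundle comes from a Lagrangian fibration, and answered the question for the $K3^{[n]}$ and generalized Kummer types. For nef line bundles the answer is now known in general.

\begin{theorem}[{\cite[Theorem 1.2]{EM}, \cite{OAI}}]\label{syz}
Let $L$ be a nef isotropic line bundle on an irreducible symplectic manifold. Then a positive power of $L$ defines a Lagrangian fibration.
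\end{theorem}

What remains is the existence of $L$.

\begin{conjecture}\label{conj}
Every irreducible symplectic manifold has a deformation which carries an isotropic line bundle.
\end{conjecture}

By Meyer's theorem, Conjecture \ref{conj} holds if $b_2(X)\ge5$. This inequality is a hypothesis in the finiteness theorem \cite[Corollary 1.3]{EM} and in the classification announced in \cite{EMq}. Upper bounds for $b_2$ have been studied intensively, see \cite{Gua}, \cite{BS}, \cite{Saw}, \cite{FWWZ} and \cite{FWZ}. Conjecture \ref{conj} calls for a lower bound.

For a fourfold, the identity $\chi(\Omega^1_X)=h^{2,1}-2h^{1,1}$ bounds $b_2$ from below by a Chern number. In higher dimension, $h^{3,1},h^{5,1},\dots$ enter $\chi(\Omega_X^1)$ with the same sign as $h^{1,1}$, and they could account for almost all of it. The purpose of this note is to control these numbers. We do not prove Conjecture \ref{conj} in general. We prove it under a condition on Chern numbers.

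The statement uses the following facts on the Riemann--Roch polynomial.

\begin{prop}[\cite{Huy}, \cite{HS}, \cite{Nie}]\label{rr}
Let $X$ be an irreducible symplectic manifold of dimension $2n$. Then $\int_X\td^{1/2}(X)>0$, and there is a positive multiple $\lambda$ of $q$ with the following properties for all $\alpha\in H^2(X,\mathbb C)$.
\begin{itemize}
\item[(1)] $\int_X\td^{1/2}(X)e^{\alpha}=(1+\lambda(\alpha))^n\int_X\td^{1/2}(X)$.
\item[(2)] $\int_X\td(X)e^{\alpha}=\sum_{j=0}^n a_j\lambda(\alpha)^{n-j}$, where the $a_j$ depend only on the Chern numbers of $X$.
\end{itemize}
\end{prop}

Comparing the two leading terms in (1) and (2), we see that $a_0$ and $a_1$ are positive.

\begin{defn}
For $n\ge2$ we put
\[
 \vartheta(X)=1-\frac{2n\,a_0a_2}{(n-1)\,a_1^2}.
\]
This number depends only on the Chern numbers of $X$. It does not change if $\lambda$ is rescaled. For $1\le k\le n$ we put
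\[
 N_k=N(n,k),\qquad I_k=N(n-1,k-1),\qquad K_k=N(n-2,k-2),
\]
where $N(m,j)=\binom{2m}{j}-\binom{2m}{j-2}$, and
\[
 D_k(X)=K_k+(I_k-7K_k)\,\vartheta(X).
\]
\end{defn}

Our result is the following.

\begin{theorem}\label{main}
Let $X$ be an irreducible symplectic manifold of dimension $2n\ge4$.
\begin{itemize}
\item[(1)] For every odd integer $k$ with $1\le k\le n$,
\[
 \bigl(N_k+h^{k,1}(X)-h^{k-2,1}(X)\bigr)\,D_k(X)\le I_k^2 .
\]
\item[(2)] Assume that $D_k(X)>0$ for every odd $k$ with $3\le k\le n$. Then
\[
 n\bigl(b_2(X)-2\bigr)\ \ge\ -\chi(\Omega_X^1)-
 \sum_{\substack{3\le k\le n\\ k\ \mathrm{odd}}}(n-k+1)
 \left(\left\lfloor\frac{I_k^2}{D_k(X)}\right\rfloor-N_k\right).
\]
If the right hand side exceeds $2n$, then a deformation of $X$ carries an isotropic line bundle and a Lagrangian fibration.
\end{itemize}
\end{theorem}

\begin{remark}
For $k=1$, assertion (1) reads $(b_2(X)+2n-2)\vartheta(X)\le1$. This is the inequality of Guan \cite{Gua}, in the form given by Beckmann and Song \cite{BS}; see also \cite{Saw}. We obtain the cases $k\ge3$ by viewing it as a Hodge index theorem for the tangent bundle and then changing the bundle. The Hodge theory which we need is due to Verbitsky \cite{Ver}. The calculus of Atiyah classes is that of Rozansky--Witten theory, as developed by Kapranov \cite{Kap} and by Hitchin and Sawon \cite{HS}.
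\end{remark}

We give two applications. We write $K3^{[n]}$ for the Hilbert scheme of $n$ points on a $K3$ surface, and $OG_6$, $OG_{10}$ for O'Grady's manifolds.

\begin{corollary}\label{six}
Let $X$ be an irreducible symplectic sixfold. Then
\[
 h^{3,1}(X)-h^{1,1}(X)\le\frac{114-3b_2(X)}{2b_2(X)-1},
\]
and equality holds for $K3^{[3]}$ and $OG_6$. If $\chi(\Omega_X^1)<-24$, then $b_2(X)\ge5$ and a deformation of $X$ carries a Lagrangian fibration.
\end{corollary}

\begin{corollary}\label{cobordism}
Let $X$ be an irreducible symplectic manifold with the same dimension and Chern numbers as one of the manifolds $Y$ below. Then $b_2(X)$ is as indicated.
\[
\begin{array}{c|ccccc}
Y & K3^{[3]} & OG_6 & K3^{[4]} & K3^{[5]} & OG_{10}\\ \hline
b_2(X) & =23 & =8 & \ge20 & \ge9 & \ge10
\end{array}
\]
In every case Conjecture \ref{conj} holds for $X$, and a deformation of $X$ carries a Lagrangian fibration.
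\end{corollary}

\begin{remark}
Fu, Wang and Zheng showed that a sixfold with $b_2=23$ is of $K3^{[3]}$-type; see the introduction of \cite{FWZ}. With their theorem, Corollary \ref{cobordism} implies that the $K3^{[3]}$-type is characterized by its Chern numbers among all irreducible symplectic sixfolds. The classification announced in \cite{EMq} would give the same conclusion for the other four types. It would not do so without Corollary \ref{cobordism}, because it assumes $b_2\ge5$. Our proofs use neither of these results.
\end{remark}

\begin{remark}
The lower bound becomes weaker as the dimension grows, and we claim no analogue of Corollary \ref{cobordism} for $n\ge6$. It also does not yield $b_2\ge5$ for the Chern numbers of a generalized Kummer sixfold.
\end{remark}

\section{A Hodge index theorem for tensor bundles}

In this section we bound the first cohomology of certain tensor bundles. Let $X$ be an irreducible symplectic manifold of dimension $2n\ge4$ and $T$ its holomorphic tangent bundle. We fix a hyperk\"ahler metric with complex structures $I,J,K$, where $I$ is the given one, and we take $\sigma=\omega_J+\sqrt{-1}\,\omega_K$. The holonomy group is $Sp(n)$, and
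\[
 H^*(X,\mathcal O_X)=\mathbb C[s]/(s^{n+1}),\qquad s=[\bar\sigma].
\]

The isometry $J$ acts on all complex tensors, and we put $\mathcal J(t)=J(\bar t)$. The operator $\mathcal J$ is antilinear and parallel. It preserves types and is compatible with products and contractions. On tensors of order $m$ we have $\mathcal J^2=(-1)^m$. It fixes $\sigma$, $\bar\sigma$ and the curvature tensor. We call a tensor \emph{real} if it is fixed by $\mathcal J$.

Let $k\le n$ be an odd positive integer. We denote by $U=U_k\subset\bigwedge^kT$ the kernel of the contraction with $\sigma$. It has rank $N_k$ and is associated with an irreducible representation of $Sp(n)$. By Bochner's principle,
\begin{equation}\label{simple}
 H^0(X,\End U)=\mathbb C\cdot\mathrm{id}.
\end{equation}
The form $\sigma$ induces a parallel non-degenerate bilinear form $b$ on $U$. It is skew because $k$ is odd. The hermitian metric of $U$ is a constant multiple of $b(u,\mathcal Jv)$. We denote by $E\subset\End U$ the bundle of endomorphisms which are self-adjoint with respect to $b$.

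\begin{lemma}[\cite{Ver}]\label{lefschetz}
Let $V$ be one of the bundles $\mathcal O_X$, $U$, $E$. On $A^{0,*}(V)$, the Dolbeault Laplacian commutes with $\mathcal J$, with the product by $\bar\sigma$, and with the adjoint $\Lambda$ of this product. In particular
\[
 s^{n-i}:H^i(X,V)\to H^{2n-i}(X,V)
\]
is bijective for $0\le i\le n$.
\end{lemma}

\begin{proof}
We recall the reason. Let $W$ be the bundle of $(0,1)$-forms. The Ricci curvature of $X$ and the mean curvature of $V$ vanish. By the Weitzenb\"ock formula, the Laplacian differs from $\frac12\nabla^*\nabla$ by the action of the curvature of $V$. Here the curvature is regarded as a section of $\End W\otimes\End V$, and $\End W$ acts on $\bigwedge^*W$ by derivations. Since the holonomy group is $Sp(n)$, this section is real and lies in $\mathfrak{sp}(W)\otimes\End V$. Hence its action commutes with the three operators. So does $\nabla^*\nabla$, because they are parallel. The last assertion follows from the pointwise Lefschetz isomorphism.
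\end{proof}

We call a class in $H^i(X,V)$ real if its harmonic representative is real. By Lemma \ref{lefschetz}, the class of a real $\bar\partial$-closed form is real. For $A,B\in H^2(X,E)$ we define numbers $\tau(A)$ and $Q(A,B)$ by
\[
 \tr A=\tau(A)\,s,\qquad \tr(AB)=Q(A,B)\,s^2 .
\]
The form $Q$ is symmetric. Both $\tau$ and $Q$ take real values on real classes.

\begin{lemma}\label{index}
Let $A\in H^2(X,E)$ be a real class with $\tau(A)=0$. Then $Q(A,A)\le0$.
\end{lemma}

\begin{proof}
We use the same letter for the harmonic representative. By Lemma \ref{lefschetz}, $\Lambda A$ is a holomorphic section of $E$. By (\ref{simple}) it is a multiple of the identity. The form $\tr A$ is harmonic and its class is zero, so $\tr A=0$. Therefore $\Lambda A=0$.

We now work at a point $x$. A real element of $E_x$ is self-adjoint for $b$ and commutes with $\mathcal J$, so it is hermitian. Thus $E_x$ has a real basis $e_i$ with $\tr(e_ie_j)=\delta_{ij}$. We write $A=\sum\phi_ie_i$. Every $\phi_i$ is a real $(0,2)$-form with $\Lambda\phi_i=0$.

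Real $(0,2)$-forms correspond to quaternionic hermitian forms, and $\bar\sigma$ corresponds to the metric. Let $\phi$ be one of the $\phi_i$. By the spectral theorem there is an orthogonal decomposition into $n$ quaternionic lines such that
\[
 \bar\sigma=\sum_{j=1}^n\bar\sigma_j,\qquad \phi=\sum_{j=1}^n\mu_j\bar\sigma_j,\qquad \mu_j\in\mathbb R .
\]
The condition $\Lambda\phi=0$ means that $\sum\mu_j=0$. Since $\bar\sigma_j^2=0$, we obtain
\[
 \phi^2\wedge\bar\sigma^{n-2}=-\frac{\sum\mu_j^2}{n(n-1)}\,\bar\sigma^n .
\]
Hence $\tr(A\wedge A)\wedge\bar\sigma^{n-2}=g\,\bar\sigma^n$ for a function $g\le0$. We multiply by $\sigma^n$ and integrate over $X$.
\end{proof}

Next we construct a class to which Lemma \ref{index} will be applied. We use local holomorphic coordinates $z^a$ and sum over repeated indices. Let $\pi$ be the holomorphic bivector defined by
\begin{equation}\label{wick2}
 dz^a\wedge dz^b\wedge\frac{\sigma^{n-1}}{(n-1)!}=\pi^{ab}\,\frac{\sigma^n}{n!}.
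\end{equation}
Up to sign it is the inverse of $\sigma$. For a hermitian holomorphic vector bundle $V$, let $F=dz^a\wedge F_a$ be its curvature, normalized so that $\ch(V)=[\tr e^F]$. The $F_a$ form a $\bar\partial$-closed element of $A^{0,1}(\Omega^1_X\otimes\End V)$, which represents the Atiyah class up to a constant. For $V=T$ we denote the matrix entries of $F_a$ by $R^c_{ab}$. From now on we omit the sign $\wedge$, and $\equiv$ means equality modulo $\bar\partial$-exact forms.

\begin{lemma}[cf.\ \cite{Kap}]\label{atiyah}
Let $x\in A^{0,i}(V)$ be $\bar\partial$-closed. Then $F_ax\equiv0$ in $A^{0,i+1}(\Omega_X^1\otimes V)$. Moreover
\begin{equation}\label{stu}
 F_aF_b+F_bF_a\equiv R^c_{ab}F_c
\end{equation}
in $A^{0,2}(\Omega^1_X\otimes\Omega^1_X\otimes\End V)$.
\end{lemma}

\begin{proof}
Let $\nabla'$ be the $(1,0)$-part of the Chern connection. The curvature is $\bar\partial\nabla'+\nabla'\bar\partial$, so $Fx$ is a constant multiple of $\bar\partial\nabla'x$. This is the first assertion. We apply it to the bundle $\Omega^1_X\otimes\End V$ and to $x=(F_b)$. The curvature acts on $\End V$ by the graded commutator and on $\Omega^1_X$ by $\xi_b\mapsto-R^c_{ab}\xi_c$. This gives (\ref{stu}).
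\end{proof}

We define $C_V=\pi^{ab}F_aF_b\in A^{0,2}(\End V)$. This form is $\bar\partial$-closed, and we define $\gamma_1(V)$ and $\gamma_2(V)$ by
\[
 [\tr C_V]=\gamma_1(V)\,s,\qquad [\tr C_V^2]=\gamma_2(V)\,s^2 .
\]

\begin{prop}\label{bound}
Let $N=N_k$ and $p=\dim H^1(X,U)$. Then
\[
 (N+p)\,\gamma_2(U)\le\gamma_1(U)^2 .
\]
\end{prop}

\begin{proof}
We write $C=C_U$ and $\gamma_i=\gamma_i(U)$. The proof has two steps. We first exhibit two real classes in $H^2(X,E)$, and then compare them by Lemma \ref{index}.

Let $F_a=f_{a\mu}d\bar z^\mu$. The endomorphisms $f_{a\mu}$ are skew with respect to $b$. Thus the adjoint of $C$ is $\pi^{ab}f_{b\nu}f_{a\mu}d\bar z^\mu d\bar z^\nu$. Exchanging $(a,\mu)$ and $(b,\nu)$ changes two signs, so this adjoint is $C$. Hence $C$ takes values in $E$. Our normalization multiplies the curvature by $\sqrt{-1}/2\pi$, so $\mathcal JF=-F$. Since $C$ is quadratic in $F$, it is real.

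For $x,y\in H^1(X,U)$ we write $b(x,y)=\beta(x,y)s$. Since $b$ is skew and $x,y$ have odd degree, $\beta$ is symmetric. It is non-degenerate by Lemma \ref{lefschetz} and Serre duality. As $k+1$ is even, $\mathcal J$ is a real structure on $H^1(X,U)$. We can therefore choose real harmonic forms $x_1,\dots,x_p$ with $\beta(x_i,x_j)=\epsilon_i\delta_{ij}$ and $\epsilon_i=\pm1$. In a local frame of $U$ we define
\[
 P^u_{\ v}=-\sum_i\epsilon_i\,x_i^u\,x_i^w\,b_{wv}.
\]
Then $P$ is a real $\bar\partial$-closed form. It takes values in $E$, because $x_i^ux_i^w$ is skew in $u,w$. Using $b_{wu}=-b_{uw}$, we find
\[
 \tr P=\sum_i\epsilon_i\,b(x_i,x_i),\qquad
 \tr P^2=-\sum_{i,j}\epsilon_i\epsilon_j\,b(x_i,x_j)^2 .
\]
By Lemma \ref{atiyah}, $Cx_i=\pi^{ab}F_a(F_bx_i)\equiv0$, and hence $CP\equiv0$. We have obtained
\[
 \tau(P)=p,\qquad Q(P,P)=-p,\qquad Q(C,P)=0 .
\]

Now let $P_0=P-\frac pN\,s\cdot\mathrm{id}$ and $C_0=C-\frac{\gamma_1}{N}\,s\cdot\mathrm{id}$. These classes are real and have trace zero. They satisfy
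\[
 Q(P_0,P_0)=-\frac{p(N+p)}{N},\qquad
 Q(C_0,P_0)=-\frac{p\gamma_1}{N},\qquad
 Q(C_0,C_0)=\gamma_2-\frac{\gamma_1^2}{N}.
\]
We apply Lemma \ref{index} to $A=C_0-\frac{\gamma_1}{N+p}P_0$ and obtain
\[
 0\ge Q(A,A)=\gamma_2-\frac{\gamma_1^2}{N}+\frac{p\gamma_1^2}{N(N+p)}
 =\gamma_2-\frac{\gamma_1^2}{N+p}. \qedhere
\]
\end{proof}

\section{Proof of Theorem}

It remains to express $\gamma_1(U_k)$ and $\gamma_2(U_k)$ by characteristic classes. For $\eta\in H^{2j,2j}(X)$ we define a number $\langle\eta\rangle$ by the equality
\[
 \eta\,\frac{\sigma^{n-j}}{(n-j)!}=\langle\eta\rangle\,\bar\sigma^j\,\frac{\sigma^n}{n!}
\]
in the one-dimensional space $H^{2n,2j}(X)$. If $v=\int_X\sigma^n\bar\sigma^n/n!$, then
\begin{equation}\label{bracket}
 \int_X\eta\,e^{t(\sigma+\bar\sigma)}=v\,\langle\eta\rangle\,\frac{t^{2n-2j}}{(n-j)!}.
\end{equation}
For $j=1$ we compute $\langle\eta\rangle$ by (\ref{wick2}). For $j=2$ we use the identity
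\begin{equation}\label{wick4}
 dz^adz^bdz^cdz^d\,\frac{\sigma^{n-2}}{(n-2)!}
 =(\pi^{ab}\pi^{cd}-\pi^{ac}\pi^{bd}+\pi^{ad}\pi^{bc})\,\frac{\sigma^n}{n!},
\end{equation}
which is checked in a symplectic basis. We put
\[
 \psi_m(V)=[\tr F^m]=m!\ch_m(V),\qquad \psi_m=\psi_m(T),\qquad \theta_i=\gamma_i(T).
\]
The classes $\psi_m$ vanish for odd $m$. The following lemma is well known in Rozansky--Witten theory \cite{HS}, \cite{Nie}. We prove it in order to fix the signs.

\begin{lemma}\label{tangent}
We have $\langle\psi_2(V)\rangle=-\gamma_1(V)$ for every $V$. Moreover $\theta_1\neq0$ and
\[
 \langle\psi_2^2\rangle=\theta_1^2-2\theta_2,\qquad
 \langle\psi_4\rangle=\tfrac52\,\theta_2,\qquad
 \vartheta(X)=\theta_2/\theta_1^2 .
\]
\end{lemma}

\begin{proof}
The first assertion follows from $F^2=-dz^adz^bF_aF_b$ and (\ref{wick2}).

Let $V=T$ and $G_{ab}=\tr(F_aF_b)$. This tensor is skew in $a,b$. We write $R^e_{ac}=\pi^{eg}R_{gac}$. Since the metric is K\"ahler and $\sigma$ is parallel, $R_{gac}$ is symmetric in all three indices. We have
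\[
 (C_T)^e_{\ f}=\pi^{eg}\pi^{ab}\pi^{ch}R_{gac}R_{hbf},\qquad
 G_{gf}=\pi^{ba}\pi^{ch}R_{gac}R_{hbf},
\]
and therefore $(C_T)^e_{\ f}=-\pi^{eg}G_{gf}$. By (\ref{wick4}), $\langle\psi_2^2\rangle s^2$ is the class of
\[
 (\pi^{ab}G_{ab})^2-2\,\pi^{da}G_{ab}\pi^{bc}G_{cd}=(\tr C_T)^2-2\tr C_T^2 .
\]
This gives $\langle\psi_2^2\rangle=\theta_1^2-2\theta_2$.

For $\epsilon=1/2$ or $1$ we have
\[
 \td^{\epsilon}(X)=1-\frac{\epsilon\,\psi_2}{24}
 +\Bigl(\frac{\epsilon^2\psi_2^2}{1152}+\frac{\epsilon\,\psi_4}{2880}\Bigr)+\cdots .
\]
We take $\epsilon=1/2$. By Proposition \ref{rr} (1), the integral $\int_X\td^{1/2}(X)e^{t(\sigma+\bar\sigma)}$ equals $v(t^2+c)^n/n!$ for some $c\neq0$. Comparing this with (\ref{bracket}), we get
\[
 c=\frac{\theta_1}{48},\qquad
 \frac{c^2}{2}=\frac{\langle\psi_2^2\rangle}{4608}+\frac{\langle\psi_4\rangle}{5760}.
\]
Hence $\theta_1\ne0$ and $\langle\psi_4\rangle=\frac54(\theta_1^2-\langle\psi_2^2\rangle)=\frac52\theta_2$.

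Finally we take $\epsilon=1$. The brackets of the three displayed terms of $\td(X)$ are $1$, $\theta_1/24$ and $(\theta_1^2-\theta_2)/1152$. By (\ref{bracket}),
\[
 \frac{a_0a_2}{a_1^2}=\frac{n-1}{2n}\Bigl(1-\frac{\theta_2}{\theta_1^2}\Bigr).
\]
This is the last assertion.
\end{proof}

We pass from $T$ to $U_k$.

\begin{lemma}\label{exterior}
For odd $k\le n$,
\[
 \gamma_1(U_k)=I_k\,\theta_1,\qquad \gamma_2(U_k)=D_k(X)\,\theta_1^2 .
\]
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_{2n}$ be the Chern roots of $T$, which occur in pairs $\pm y$. We put $u=t/(1+t)^2$. Expanding $\log(1+te^y)$ in $y$, we obtain
\[
 \prod_i(1+te^{y_i})=(1+t)^{2n}\exp\Bigl(\frac{u\,\psi_2}{2}+\frac{u(1-6u)\,\psi_4}{24}+\cdots\Bigr).
\]
Since $\bigwedge^kT\cong U_k\oplus\bigwedge^{k-2}T$, the class $\ch(U_k)$ is the coefficient of $t^k$ in the product of this series with $1-t^2$. The coefficient of $t^k$ in $(1-t^2)(1+t)^{2n}u^j$ is $N(n-j,k-j)$. Hence
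\begin{equation}\label{characters}
 \psi_2(U_k)=I_k\psi_2,\qquad \psi_4(U_k)=(I_k-6K_k)\psi_4+3K_k\psi_2^2 .
\end{equation}
The first equality and Lemma \ref{tangent} give $\gamma_1(U_k)=I_k\theta_1$. For $\gamma_2$ we need the following claim.

\begin{claim}\label{quartic}
There is a number $\delta$, independent of $k$, such that
\[
 \langle\psi_4(U_k)\rangle=3\gamma_2(U_k)-I_k\,\delta .
\]
\end{claim}

\begin{proof}
Let $F$ be the curvature of $U=U_k$. By (\ref{wick4}), $\langle\psi_4(U)\rangle s^2$ is the class of
\[
 (\pi^{ab}\pi^{cd}-\pi^{ac}\pi^{bd}+\pi^{ad}\pi^{bc})\tr(F_aF_bF_cF_d).
\]
The first term is $\tr C_U^2$. In the third term we move $F_a$ to the end of the trace. This changes the sign, and $-\pi^{ad}=\pi^{da}$, so the third term is also $\tr C_U^2$. In the second term we apply (\ref{stu}) to $F_bF_c$ and obtain
\[
 -\pi^{ac}\pi^{bd}\tr(F_aF_bF_cF_d)\equiv\tr C_U^2-Y_U,\qquad
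 Y_U=\pi^{ac}\pi^{bd}\tr(F_aR^e_{bc}F_eF_d).
\]
It suffices to prove $Y_U=I_kY_T$, for then we can define $\delta$ by $[Y_T]=\delta s^2$.

Let $\rho$ be the representation of $\mathfrak{sp}(2n,\mathbb C)$ which defines $U$. The computation of (\ref{characters}) is an identity of characters, so it shows that
\[
 \tr(\rho(\xi)\rho(\eta))=I_k\tr(\xi\eta).
\]
The operators $\rho(\xi)$ are skew with respect to $b$. Taking adjoints, we find
\[
 \tr(\rho(\xi)\rho(\eta)\rho(\zeta))=-\tr(\rho(\eta)\rho(\xi)\rho(\zeta)).
\]
The same holds for the standard representation. Therefore
\[
 \tr(\rho(\xi)\rho(\eta)\rho(\zeta))=\tfrac12\tr(\rho([\xi,\eta])\rho(\zeta))
 =\tfrac12I_k\tr([\xi,\eta]\zeta)=I_k\tr(\xi\eta\zeta).
\]
The curvature of $U$ is the image under $\rho$ of that of $T$. Hence $Y_U=I_kY_T$.
\end{proof}

For $k=1$ we have $U_1=T$ and $I_1=1$. Thus Claim \ref{quartic} and Lemma \ref{tangent} give $\delta=\theta_2/2$. For general $k$, we combine Claim \ref{quartic} with (\ref{characters}) and Lemma \ref{tangent}:
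\begin{align*}
 3\gamma_2(U_k)&=\tfrac52(I_k-6K_k)\theta_2+3K_k(\theta_1^2-2\theta_2)+\tfrac12I_k\theta_2\\
 &=3K_k\theta_1^2+3(I_k-7K_k)\theta_2 .
\end{align*}
Since $\theta_2=\vartheta(X)\theta_1^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0\le k\le n$ we put $p_k=h^{k,1}(X)-h^{k-2,1}(X)$. Let $k$ be odd. The symplectic form gives $\Omega_X^k\cong U_k\oplus\Omega_X^{k-2}$, so $\dim H^1(X,U_k)=p_k$. By Proposition \ref{bound} and Lemma \ref{exterior},
\[
 (N_k+p_k)\,D_k(X)\,\theta_1^2\le I_k^2\,\theta_1^2 .
\]
The number $\theta_1=\tau(C_T)$ is real, and it is non-zero by Lemma \ref{tangent}. This proves (1).

By Hodge symmetry, $p_k=h^k(X,\Omega^1_X)-h^{k-2}(X,\Omega^1_X)$. Lemma \ref{lefschetz} for $U_1\cong\Omega_X^1$ shows that $p_k\ge0$ for all $k\le n$, and that
\[
 \chi(\Omega^1_X)=\sum_{k=0}^n(-1)^k(n-k+1)\,p_k .
\]
We have $p_1=b_2(X)-2$. Dropping the terms with even $k$, we obtain
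\begin{equation}\label{euler}
 n\bigl(b_2(X)-2\bigr)\ge-\chi(\Omega^1_X)-\sum_{\substack{3\le k\le n\\ k\ \mathrm{odd}}}(n-k+1)\,p_k .
\end{equation}
The inequality in (2) follows from (\ref{euler}) and (1), because the $p_k$ are integers.

If its right hand side exceeds $2n$, then $b_2(X)\ge5$. We conclude by the standard argument, as in the proof of \cite[Corollary 1.3]{EM}. The lattice $H^2(X,\mathbb Z)$ is indefinite of rank at least five. By Meyer's theorem it contains a non-zero isotropic vector. By the surjectivity of the period map \cite{Huy}, some deformation $X'$ of $X$ has its Picard group generated by an isotropic line bundle $L$. There is no class of negative square in $\mathrm{Pic}(X')$, so $L$ or $L^{-1}$ is nef. Theorem \ref{syz} gives a Lagrangian fibration on $X'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{six}]
We write $b_2=b_2(X)$. For $n=3$ we have $(N_1,I_1,K_1)=(6,1,0)$ and $(N_3,I_3,K_3)=(14,5,2)$. Theorem \ref{main} (1) gives
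\begin{equation}\label{sixfold}
 (b_2+4)\,\vartheta(X)\le1,\qquad (14+p_3)\bigl(2-9\vartheta(X)\bigr)\le25 .
\end{equation}
By the first inequality, $2-9\vartheta(X)\ge(2b_2-1)/(b_2+4)>0$. By the second,
\[
 p_3\le\frac{25(b_2+4)}{2b_2-1}-14=\frac{114-3b_2}{2b_2-1}.
\]
The pair $(h^{1,1},h^{3,1})$ is $(21,22)$ for $K3^{[3]}$ by \cite{GS}, and $(6,12)$ for $OG_6$ by \cite{MRS}. In both cases equality holds.

If $b_2=3$, then $p_3\le21$, and (\ref{euler}) gives $-\chi(\Omega^1_X)\le24$. If $b_2=4$, then $p_3\le14$ and $-\chi(\Omega^1_X)\le20$. Hence $\chi(\Omega^1_X)<-24$ implies $b_2\ge5$, and the last paragraph of the preceding proof applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cobordism}]
By the Riemann--Roch theorem and Proposition \ref{rr} (2), we have $\chi(\Omega^1_X)=\chi(\Omega^1_Y)$ and $\vartheta(X)=\vartheta(Y)$.

The Riemann--Roch polynomial of $Y$ is $\binom{q/2+n+1}{n}$ for $K3^{[n]}$ and $OG_{10}$, and $4\binom{q/2+3}{3}$ for $OG_6$; see \cite{EGL} and \cite{RO}. Hence
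\[
 \vartheta(Y)=\frac{n+1}{3(n+3)^2}
\]
in the first case, and $\vartheta(Y)=1/12$ in the second. The Hodge numbers of $Y$ are computed in \cite{GS}, \cite{MRS} and \cite{dCRS}. They give $-\chi(\Omega^1_Y)=22n-2$ for $K3^{[n]}$, $24$ for $OG_6$ and $111$ for $OG_{10}$.

Theorem \ref{main} (1) now yields the following bounds.
\[
\begin{array}{c|c|c|c|c|c}
Y & \vartheta & k & (N_k,I_k,K_k) & D_k & p_k\le\\ \hline
K3^{[3]} & 1/27 & 3 & (14,5,2) & 5/3 & 1\\
OG_6 & 1/12 & 3 & (14,5,2) & 5/4 & 6\\
K3^{[4]} & 5/147 & 3 & (48,14,4) & 74/21 & 7\\
K3^{[5]},\ OG_{10} & 1/32 & 3 & (110,27,6) & 177/32 & 21\\
K3^{[5]},\ OG_{10} & 1/32 & 5 & (132,42,14) & 49/4 & 12
\end{array}
\]
We insert them in (\ref{euler}). In the order $K3^{[3]}$, $OG_6$, $K3^{[4]}$, $K3^{[5]}$, $OG_{10}$, the number $n(b_2(X)-2)$ is at least
\[
 64-1,\qquad 24-6,\qquad 86-14,\qquad 108-75,\qquad 111-75 .
\]
Thus $b_2(X)$ is at least $23$, $8$, $20$, $9$ and $10$, respectively. In the first two cases the opposite inequality is the first inequality of (\ref{sixfold}). In all five cases $b_2(X)\ge5$, so a deformation of $X$ carries an isotropic line bundle and a Lagrangian fibration.
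\end{proof}

\end{document}
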